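# A Kazhdan–Lusztig basis for nabla positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Zhang proved that $(-1)^{|\mu|-\ell(\mu)}\nabla^r m_\mu$ is Schur positive. We construct a basis $\{b_\lambda\}$ of symmetric functions such that every $\nabla^r b_\lambda$ is Schur positive and every signed $m_\mu$ has coordinates in $\mathbb N[q^{\pm1}]$. The positive cone of this basis is strictly larger than the cone of the compositional shuffle theorem. It also contains the signed Petrie functions and the Hall–Littlewood dominance differences. We further prove that $(-1)^{n-\ell(\mu)}\Delta_{e_{n-1}}m_\mu$ is Schur positive.

## 1. Known results and new results

Put $F_\mu=(-1)^{|\mu|-\ell(\mu)}m_\mu$, $\tilde H_\lambda(q)=\tilde H_\lambda[X;0,q]$ and $\Omega[X]=\sum h_m[X]$. The Haglund–Morse–Zabrocki and Bernstein operators are
$$C_af=(-1/q)^{a-1}\langle z^a\rangle f[X-(1-1/q)/z]\,\Omega[zX],\qquad S_af=\langle z^a\rangle f[X-1/z]\,\Omega[zX].$$
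For a composition $\alpha\vDash n$ with $\ell$ parts, set
$$C_\alpha=C_{\alpha_1}\cdots C_{\alpha_\ell}1,\qquad \eta(\alpha)=\sum_h h(\alpha_h-1),\qquad H_\alpha=q^{\eta(\alpha)+\binom\ell2}C_\alpha .$$
For a partition, $H_\lambda=(-1)^{n-\ell}\tilde H_\lambda(q)$ [HMZ]. So the $H_\lambda$ form a basis of the symmetric functions over $\mathbb Z[q^{\pm1}]$.

*Schur positive* means having Schur coefficients in $\mathbb N[q^{\pm1},t^{\pm1}]$. The operators $\nabla$ and $\Delta_{e_k}$ have Schur matrices over $\mathbb Z[q,t]$ [BGHT], so they produce no negative exponents from $F_\mu$.

**Previous results.**

- Qiu and Zhang [QZ] proved that $\nabla^rF_\mu$ is Schur positive for $r\ge1$, settling Conjecture IV of [BGHT]. They expand $F_\mu$ in the $C_\alpha$ with coefficients in $\mathbb Q_{\ge0}[q]$. Their theorem extends to the elliptic Hall algebra maps $\mathsf N_{r,s}$ recalled in §2, where $\mathsf N_{r,1}=\nabla^r$.
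- Qu [Qu] deduced the corresponding statement for signed Petrie functions.
- Gu, Kang, Qiu and Zhang [GKQZ] proved that $\nabla^r\omega(\tilde H_\lambda(1/q)-\tilde H_\nu(1/q))$ is Schur positive when $\lambda\ge\nu$ in dominance order, settling Conjecture III. Conjecture II, on $\nabla H_\lambda$, follows from the compositional shuffle theorem [CM].
- Blasiak, Haiman, Morse, Pun and Seelinger [BHMPS] gave a positive LLT expansion of $\pm\nabla^rs_\lambda$, the subject of Conjecture I.

These results obtain Schur positivity from the LLT positivity theorem [GH], which we do not use.

**The basis.** Let $\Bbbk=\overline{\mathbb F}_p$. Let $\mathcal X_{n,\ell}$ be the variety of pairs $(W,T)$, where $W\subset\Bbbk^n$ has codimension $\ell$, the map $T:W\to\Bbbk^n$ is linear, and no nonzero subspace of $W$ is $T$-stable. Its $GL_n$-orbits $O_\lambda$ are indexed by the partitions of $n$ with $\ell$ parts (§3).

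Let $IC_\nu$ be the intersection complex of $\overline{O_\nu}$, normalized to be the constant sheaf in degree $0$ on $O_\nu$. Let $P_{\lambda\nu}(Q)$ be the trace of Frobenius on its stalk at an $\mathbb F_Q$-point of $O_\lambda$. By Lemma 5, $(P_{\lambda\nu})$ is a unitriangular matrix over $\mathbb N[Q^{\pm1}]$. Define a $\mathbb Z[q^{\pm1}]$-basis $\{b_\nu\}$ and its cone by
$$H_\lambda=\sum_\nu P_{\lambda\nu}(1/q)\,b_\nu,\qquad \mathcal B=\bigoplus_\nu\mathbb N[q^{\pm1}]\,b_\nu\qquad(b_\emptyset=1).$$

**Theorem A.**

1. For every partition $\lambda$ and every $r\geq1$, $\nabla^rb_\lambda$ is Schur positive. More generally, so is $\mathsf N_{r,s}b_\lambda$ for all coprime $r,s\ge1$.
2. Every $F_\mu$ lies in $\mathcal B$.

**Theorem B.**

1. Concatenation, $H_\alpha\star H_\beta=H_{\alpha\beta}$, defines a bilinear product, and $\mathcal B\star\mathcal B\subset\mathcal B$. In particular every $C_\alpha$ lies in $\mathcal B$.
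2. $\mathcal B$ contains $S_0F_\mu$ and $(-1)^{a-1}S_aF_\mu$ for all $\mu$ and all $a\ge1$.
3. If $\lambda\ge\nu$, then $\omega(\tilde H_\lambda(1/q)-\tilde H_\nu(1/q))\in\mathcal B$. If also $\ell(\lambda)=\ell(\nu)$, then $H_\lambda-H_\nu\in\mathcal B$.
4. If two parts of $\lambda$ differ by at least $2$, then $b_\lambda$ is not a $\mathbb Q_{\ge0}[q^{\pm1}]$-combination of the $C_\alpha$.

**Theorem C.** For $\mu\vdash n$ and $r\ge1$, both $\Delta_{e_{n-1}}\nabla^{r-1}F_\mu$ and $\Delta_{e_1}\nabla^rF_\mu$ are Schur positive.

Theorem A implies the main theorem of [QZ]. It splits $\nabla^rF_\mu$ canonically, with integer multiplicities, into Schur positive pieces. By B(4), all but $n$ of the basis elements of degree $n$ lie outside the cone used in [QZ].

For example, $b_{31}=-q^2s_{22}$ occurs in $m_{22}$ with coefficient $q^{-3}+q^{-4}$. So $\nabla^rm_{22}$ remains Schur positive after one subtracts the Schur positive function $-(q^{-1}+q^{-2})\nabla^rs_{22}$.

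The Petrie function $G(k,km+j)$ equals $(-1)^mS_jm_{(k^m)}$ for $0\le j<k$. Hence B(2) extends [Qu] from rectangles to all partitions. B(3) recovers the positivity in [GKQZ] and adds a dominance inequality to Conjecture II. By B(1), all $\star$-products of these functions also have Schur positive images.

I do not prove that every signed Schur function lies in $\mathcal B$, so Conjecture I is not recovered. Also, A(2) is an analogue of Conjecture 5.2 of [QZ] on integral $C$-expansions, not a proof of it.

The method combines Lusztig's construction of canonical bases [L2], here for Kronecker modules, with the pavings of [GKM, Hi]. Purity was used for LLT polynomials in [GH]. Related point counts appear in [CM2, R].

## 2. Quoted tools

### The compositional shuffle theorem

Fix coprime $r,s\geq 1$ and put $N=sn$. Congruences are modulo $s$. Give the lattice point $(u,h)$ the *level* $rh-su$. A Dyck path from $(0,0)$ to $(rn,sn)$ is determined by the levels $a_1,\dots,a_N$ at which its north steps start. These are the sequences with
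$$a_1=0,\qquad 0\le a_{i+1}\le a_i+r,\qquad a_i\equiv r(i-1).$$
The path has *return composition* $\alpha$ if $a_i=0$ exactly for $i=1+s(\alpha_1+\dots+\alpha_h)$, $0\le h<\ell$. Its area is $\sum\lfloor a_i/s\rfloor$. The statistic pdinv counts the cells above the path with
$$\frac{\rm arm}{{\rm leg}+1}\le\frac rs<\frac{{\rm arm}+1}{\rm leg}.$$

A *labelling* is a word $w\in\mathbb Z_{>0}^N$ with $w_i\le w_{i+1}$ whenever $a_{i+1}=a_i+r$. Put $x^w=\prod x_{w_i}$. Let inv count the ordered pairs $(i,j)$ with $w_i>w_j$ and, lexicographically, $(a_i,i)<(a_j,j)<(a_i+r,i)$.

The elliptic Hall algebra gives a linear map $\mathsf N_{r,s}$ from degree $n$ to degree $N$, with $\mathsf N_{r,1}=\nabla^r$ [BGLX]. With its sign suitably normalized, Mellit's theorem [M] states
$$\omega\,\mathsf N_{r,s}C_\alpha=\sum_{(a,w)}t^{\rm area}q^{\rm pdinv-inv}x^w, \tag{1}$$
summed over labelled paths with return composition $\alpha$. The usual statement has permutation labels and fundamental quasisymmetric functions. To obtain (1), note that $\omega$ complements descent sets, and standardize equal labels in increasing order of $(a_i,i)$.

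### Sheaves

All varieties and $l$-adic complexes are defined over $\mathbb F_p$, and $Q=p^m$ varies. In point counts we set $q=1/Q$. The symbol $\mathbb E_S$ denotes the average over $S(\mathbb F_Q)$. A *pure* complex is one that is pure of weight $0$.

**(S1)** [BBD, §5] Constant sheaves on smooth varieties are pure, as are intersection complexes normalized as above. Purity is preserved by proper pushforward, smooth pullback, the shifts $[2d](d)$, extensions and direct summands. The $i$-th perverse cohomology sheaf of a pure complex has weight $i$ and is geometrically semisimple.

**(S2)** [Br, Theorem 8] Let $\mathbb G_m$ act on a normal variety. Restricting a pure equivariant complex to the attracting set of a fixed component, and then pushing forward with compact supports to that component, gives a pure complex.

**(S3)** [L1, BM] For $\xi\in\mathfrak{gl}_N(\mathbb F_Q)$ put
$$\mathrm{Fl}(\xi)=\sum_{U_\bullet}\prod_w x_w^{\dim U_w/U_{w-1}},$$
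summed over the $\xi$-stable flags $0=U_0\subseteq U_1\subseteq\cdots$ that exhaust $\mathbb F_Q^N$. Each Schur coefficient of $\mathrm{Fl}$ is the trace function of an equivariant direct summand of the Grothendieck–Springer complex. This complex is the pushforward of the constant sheaf from the variety of pairs ($\xi$, complete $\xi$-stable flag).

Call a function of $Q=p^m$ a *pure scalar* if it is a finite sum $\sum_i(-1)^{k_i}\zeta_i^m$ with $|\zeta_i|=p^{k_i/2}$ and $k_i\in\mathbb Z$. Pure scalars are closed under sums and products, and they include $Q^{\pm1}$.

**Lemma 1.**

1. If a sum of pure scalars is a Laurent polynomial in $Q$, then every summand lies in $\mathbb N[Q^{\pm1}]$.
2. Let a connected group act with connected stabilizers and finitely many orbits, all defined over $\mathbb F_p$. The trace function of a pure equivariant complex is a combination, with pure scalar coefficients, of the trace functions $\chi_\nu$ of the intersection complexes of the orbit closures.

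*Proof.* (1) The sequences $m\mapsto\zeta^m$ are linearly independent. The sign attached to $\zeta^m$ is determined by $|\zeta|$, so nothing cancels. Thus every $\zeta_i$ is an integer power of $p$, and its sign is $+$.

(2) By (S1), the $i$-th perverse cohomology is $\bigoplus_\nu M^i_\nu\otimes IC_\nu[\dim O_\nu]$. The Frobenius module $M_\nu^i$ has weight $i-\dim O_\nu$, and it contributes to the trace with sign $(-1)^{i-\dim O_\nu}$. ∎

We call a combination as in part (2) a *pure function*.

## 3. Partial linear maps

For a pair $(W,T)$, let $D_a$ be the domain of $T^a$. Thus $D_0=\Bbbk^n$ and $D_{a+1}=\{v\in W:Tv\in D_a\}$. The condition $L\subset D_a$ is closed on triples $(W,T,L)$ with $L$ a line, so $\dim D_a$ is upper semicontinuous. The variety $\mathcal X_{n,\ell}$ is defined by $D_n=0$. It is therefore open in a vector bundle over a Grassmannian, and is smooth and irreducible.

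The maps $T:D_{a+1}/D_{a+2}\to D_a/D_{a+1}$ are injective. As in the proof of Jordan normal form, over any field there is a basis consisting of $\ell$ chains $u,Tu,\dots,T^{\lambda_i-1}u$, such that $W$ is spanned by all but the last vector of each chain. This describes the orbit $O_\lambda$, on which
$$\dim D_a=\sum_i(\lambda_i-a)_+ .$$
The stabilizer is the unit group of the endomorphism algebra, so it is connected. Its dimension is $\sum_{i,j}(\lambda_i-\lambda_j+1)_+$.

Cut the standard basis $v_1,\dots,v_n$ into consecutive blocks of sizes $\alpha_1,\dots,\alpha_\ell$. The *leading index* of a nonzero vector is the largest index occurring in it. Let $A_\alpha$ be the set of pairs $(W,T)$ such that:

- the leading indices of vectors of $W$ are exactly the indices that do not begin a block;
- $T$ lowers every leading index by exactly one.

This set is stable under the upper triangular group $B$. Its subspaces $W$ form the Schubert cell, of dimension $\eta(\alpha)$, of a coordinate subspace $W_\alpha$. Over $W_\alpha$, the coefficient of $v_{j-1}$ in $Tv_j$ is nonzero, and the coefficients of $v_1,\dots,v_{j-2}$ are arbitrary.

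**Lemma 2.** We have $A_\alpha\subset\mathcal X_{n,\ell}$. If $\lambda$ is a partition, then $A_\lambda\subset O_\lambda$.

*Proof.* A leading index of $D_a$ has position greater than $a$ in its block. So $\dim D_a\le\sum(\alpha_i-a)_+$.

For a partition, the blocks longer than $a$ are the first $h$ blocks, for some $h$. Their span $V'$ satisfies $T(W\cap V')\subset V'$, and $W\cap V'$ has codimension $h$ in $V'$. Each application of $T$ imposes at most $h$ conditions. Hence $\dim D_a\ge\dim V'-ah=\sum(\lambda_i-a)_+$. ∎

## 4. The shuffle formula is a pure function

### Setup

The construction in this paragraph is trivial when $s=1$. Grade $V=\Bbbk^N$ by $\mathbb Z/s$, with $\deg v_i=r(i-1)$, and identify $V_0$ with $\Bbbk^n$. Let $\tilde{\mathcal X}$ consist of the pairs $(\tilde W,\tilde T)$ such that:

- $\tilde W=W\oplus\bigoplus_{d\ne0}V_d$ with $W\subset V_0$;
- $\tilde T:\tilde W\to V$ has degree $-r$ and is injective on each $V_d$ with $d\ne0$;
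- $(W,\tilde T^s|_W)\in\mathcal X_{n,\ell}$.

Then $\tilde{\mathcal X}\cong\mathcal X_{n,\ell}\times GL_n^{s-1}$. The action of $GL_n^s$ on it has the same orbit set, stabilizers and intersection cohomology stalks as that of $GL_n$ on $\mathcal X_{n,\ell}$. We identify invariant functions on the two varieties. The subset $\tilde A_\alpha=\tilde{\mathcal X}\cap A_{s\alpha}$ corresponds to $A_\alpha\times B^{s-1}$, so averages over $\tilde A_\alpha$ and $A_\alpha$ agree.

Fix $\mathbf l=(l_0,l_1,\dots)$ with $l_0=\ell$ and sum $N$. An *$\mathbf l$-filtration* of $(\tilde W,\tilde T)$ is a chain of graded subspaces $V=V^0\supseteq V^1=\tilde W\supseteq V^2\supseteq\cdots$ such that:

- $\mathrm{gr}^a=V^a/V^{a+1}$ has dimension $l_a$ and lies in degree $a\bmod s$;
- $\tilde TV^a\subset V^{a-r}$ for $a\ge r$.

Then $\tilde T$ induces an endomorphism $\bar T$ of $\mathrm{gr}=\bigoplus\mathrm{gr}^a$. It lowers $a$ by $r$ and vanishes on $\mathrm{gr}^a$ for $a<r$. Put $\mathfrak n_j=\bigoplus_{a-a'>j}\mathrm{Hom}(\mathrm{gr}^a,\mathrm{gr}^{a'})$, and define the invariant function
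$$\Phi_{\mathbf l}(\tilde W,\tilde T)=\sum_{\mathbf l\text{-filtrations}}\ \mathbb E_{\xi\in\bar T+\mathfrak n_r}\,\mathrm{Fl}(\xi).$$

**Proposition 3.** Every Schur coefficient of $\Phi_{\mathbf l}$ is a pure function. Moreover, there is an integer $d(\mathbf l)$ such that, for every $\alpha\vDash n$ with $\ell$ parts,
$$\mathbb E_{A_\alpha}\Phi_{\mathbf l}=q^{\eta(\alpha)-d(\mathbf l)}\sum_{(a,w)}q^{\rm pdinv-inv}x^w. \tag{2}$$
The sum is over labelled paths with return composition $\alpha$ that have $l_k$ north steps starting at level $k$, for every $k$.

*Proof.* **Step 1: a stratification.** Fix the dimensions of a flag $U_\bullet$ in $\mathrm{gr}$. Let $Z$ be the variety of tuples $(\tilde W,\tilde T,V^\bullet,\xi,U_\bullet)$ as above, with $U_\bullet$ stable under $\xi$.

Taking components of highest $a$ turns $U_\bullet$ into a $\bar T$-stable flag $\bar U_\bullet$ of subspaces graded by $a$. Let $V[-a,w]$ be the preimage in $V^a$ of $\bar U_w\cap\mathrm{gr}^a$. These subspaces form a single flag, increasing in lexicographic order, which encodes $(V^\bullet,\bar U_\bullet)$. The conditions on $\tilde T$ become
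$$\tilde T\,V[-a,w]\subset V[r-a,w]\qquad(a\ge r). \tag{3}$$

Fix the dimensions of this flag. Let $Y$ be the variety of such flags together with a point of $\tilde{\mathcal X}$ satisfying $\tilde W=V^1$ and (3). It is open in a homogeneous vector bundle over a product of flag varieties, so it is smooth. It is also proper over $\tilde{\mathcal X}$. The possible dimensions stratify $Z$ into locally closed pieces $Z_Y$, each mapping to its $Y$.

We describe the fibres of $Z_Y\to Y$. Choose a basis adapted to the flag, and let its $i$-th vector enter at step $c_i=(-a_i,w_i)$. The flags $U_\bullet$ with given $\bar U_\bullet$ form one orbit of $1+\mathfrak n_0$. This orbit is an affine space of dimension
$$\#\{(i,j):a_j-a_i>0,\ w_i>w_j\}.$$
Conjugation by $1+\mathfrak n_0$ preserves $\bar T+\mathfrak n_r$, so to describe the possible $\xi$ we may assume $U_\bullet=\bar U_\bullet$. They then form an affine subspace of $\bar T+\mathfrak n_r$ of codimension
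$$\#\{(i,j):a_j-a_i>r,\ w_i>w_j\}.$$
Thus $Z_Y\to Y$ is a composite of two affine space bundles, and each point of $Y$ contributes to $\Phi_{\mathbf l}$ the term
$$Q^{\#\{(i,j)\,:\,0<a_j-a_i\le r,\ w_i>w_j\}}\,x^w. \tag{4}$$

**Step 2: purity.** Take $U_\bullet$ complete. The compactly supported pushforward of the constant sheaf from $Z_Y$ to $\tilde{\mathcal X}$ is a shift $[-2d](-d)$ of the pushforward from $Y$, so it is pure. The compactly supported pushforward from $Z$ is an iterated extension of these, and is therefore pure too.

By (S3) and base change, each Schur coefficient of $Q^{\dim\mathfrak n_r}\Phi_{\mathbf l}$ is the trace function of a direct summand of this complex. Lemma 1(2) gives the first assertion.

**Step 3: the average.** The set $\tilde A_\alpha$ is stable under the graded upper triangular group. So we may count one orbit of flags at a time, using its coordinate flag. A coordinate flag assigns to $v_i$ a step $c_i=(-a_i,w_i)$ with $a_i\equiv r(i-1)$. For it to contribute, we need $a_i=0$ exactly when $i$ begins a block of $s\alpha$. Its orbit has dimension $\#\{i<j:a_i\equiv a_j,\ c_i>c_j\}$.

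Condition (3) says that the coefficient of $v_i$ in $\tilde Tv_j$ vanishes whenever $c_i>c_j+(r,0)$. This inequality forces $a_j\ge r$, so $v_j\in\tilde W$. It must fail for $i=j-1$, and this says precisely that $(a,w)$ is a labelled path. For $i<j-1$ with $a_i\equiv a_j-r$, each required vanishing has probability $1/Q$, independently.

Divide by the $Q^{\eta(\alpha)}$ choices of $\tilde W$ and include (4). The contribution of $(a,w)$ is then $Q^{e-\eta(\alpha)}x^w$, where
$$\begin{aligned}e={}&\#\{i<j:a_i\equiv a_j,\ c_i>c_j\}-\#\{i<j:a_i\equiv a_j-r,\ c_i>c_j+(r,0)\}\\&+\#\{(i,j):0<a_j-a_i\le r,\ w_i>w_j\}.\end{aligned}$$
Separating the terms that depend on $w$ gives
$$e=\mathrm{inv}+\sum_{i<j}\gamma(a_i-a_j),\qquad\gamma(\delta)=[\delta\equiv0,\ \delta<0]-[\delta\equiv-r,\ \delta<-r],$$
where brackets denote indicators. It remains to show that $d(\mathbf l):=\mathrm{pdinv}+\sum_{i<j}\gamma(a_i-a_j)$ depends only on $\mathbf l$.

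**Step 4: the statistic.** A cell above the path corresponds to an east step and a later north step $j$. If the east step ends at level $a_j+y$, then $y=s\cdot\mathrm{arm}-r\cdot\mathrm{leg}$. So pdinv counts the cell exactly when $-s<y\le r$.

Put $J(v)=\#\{y\equiv v:-s<y\le r,\ y<v\}$. Follow $J(\text{level}-a_j)$ along the path from the origin to the start of north step $j$. It vanishes at both ends. It drops by one at each counted east step and is unchanged at the other east steps. Hence
$$\mathrm{pdinv}=\sum_{i<j}\psi(a_i-a_j),\qquad\psi(\delta)=J(\delta+r)-J(\delta).$$
Shifting $y$ gives
$$\psi(\delta)=\#\{y\equiv\delta:-r<y\le0,\ y\le\delta\}-\#\{y\equiv\delta:0<y\le r,\ y<\delta\}.$$
Set $u(\delta)=\#\{y\equiv\delta:0<y<r,\ y\ge\delta\}-[\delta\equiv r,\ \delta>r]$. Then
$$\psi(\delta)+\gamma(\delta)=u(\delta)+u(-\delta)+[\delta\equiv0]-\#\{y\equiv\delta:0<y<r\}.$$
The first two terms together are even in $\delta$, so their sum over $i<j$ depends only on $\mathbf l$. The last two depend only on $\delta\bmod s$, and $a_i-a_j\equiv r(i-j)$ does not depend on the path. ∎

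Comparing (1) and (2), we obtain, at $q=1/Q$,
$$\omega\,\mathsf N_{r,s}H_\alpha=\sum_{\mathbf l}t^{\mathrm{area}(\mathbf l)}q^{d(\mathbf l)+\binom\ell2}\,\mathbb E_{A_\alpha}\Phi_{\mathbf l}. \tag{5}$$

## 5. The basis and its positivity

Let $n=n'+n''$ and $\ell=\ell'+\ell''$. An *extension* of $(\tau',\tau'')\in\mathcal X_{n',\ell'}\times\mathcal X_{n'',\ell''}$ is a pair $(W,T)$ that restricts to $\tau'$ on $\Bbbk^{n'}$ and induces $\tau''$ on $\Bbbk^n/\Bbbk^{n'}$. The extensions form an affine space of constant dimension inside $\mathcal X_{n,\ell}$. Let $\mathrm{Res}\,\phi(\tau',\tau'')$ be the average of $\phi$ over them. The set $A_{\alpha\beta}$ consists of all extensions of points of $A_\alpha\times A_\beta$, so
$$\mathbb E_{A_{\alpha\beta}}\phi=\mathbb E_{A_\alpha\times A_\beta}\mathrm{Res}\,\phi. \tag{6}$$

**Lemma 4.** $\mathrm{Res}\,\chi_\nu$ is a combination of products $\chi_\kappa\boxtimes\chi_\rho$ with pure scalar coefficients.

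*Proof.* Let $\mathbb G_m$ scale the first $n'$ coordinates. Then $\mathcal X_{n',\ell'}\times\mathcal X_{n'',\ell''}$ is a fixed component, and the points attracted to $(\tau',\tau'')$ are its extensions. Apply (S2) and Lemma 1(2). ∎

**Lemma 5.** We have $P_{\lambda\nu}\in\mathbb N[Q^{\pm1}]$ and $P_{\nu\nu}=1$. Moreover $P_{\lambda\nu}=0$ unless $\lambda\ge\nu$.

*Proof.* Each $\mathcal X_{a,1}$ is a single orbit. So (6), Lemma 4 and induction show that $\mathbb E_{A_\alpha}\chi_\nu$ is a pure scalar. By Lemma 2, every $P_{\lambda\nu}$ is a pure scalar.

Take the variety $Y$ of Step 1 with $r=s=1$, all labels equal, and $\mathbf l$ the conjugate partition of $\nu$. Any filtration in $Y$ satisfies $V^a\subset D_a$. The fibre over $O_\lambda$ is therefore empty unless $\lambda\ge\nu$, and it is one point when $\lambda=\nu$. The image of $Y$ is closed and irreducible, and $O_\nu$ is open in it by semicontinuity. So the image is $\overline{O_\nu}$, which proves triangularity.

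By Lemma 1(2), the fibre over a point of $O_\lambda$ has $\sum_\kappa M_\kappa P_{\lambda\kappa}$ points, where the $M_\kappa$ are pure scalars and $M_\nu=1$. This number is the coefficient of $x_1^n$ in $\mathbb E_{A_\lambda}\Phi_{\mathbf l}$, so it is a Laurent polynomial in $Q$ by (2). Lemma 1(1) finishes the proof. ∎

Let $\Lambda_{n,\ell}$ be the $\mathbb Z[q^{\pm1}]$-span of the $H_\lambda$ with $\lambda\vdash n$ of length $\ell$. Pair it with invariant functions on $\mathcal X_{n,\ell}(\mathbb F_Q)$ by setting $q=1/Q$ and $(H_\lambda,\phi)=\phi(O_\lambda)$. Then $(b_\lambda,\chi_\nu)=\delta_{\lambda\nu}$. Lemma 1(1) gives the following.

> **Criterion.** An element $f\in\Lambda_{n,\ell}$ lies in $\mathcal B$ if and only if every $(f,\chi_\nu)$ is a pure scalar.

**Proof of A(1).** By (5), Lemma 2 and linearity,
$$\omega\,\mathsf N_{r,s}b_\lambda=\sum_{\mathbf l}t^{\mathrm{area}(\mathbf l)}q^{d(\mathbf l)+\binom\ell2}(b_\lambda,\Phi_{\mathbf l}).$$
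By Proposition 3, the coefficient of each $t^js_\kappa$ on the right is a pure scalar. By (1) and Lemma 5, the same coefficient on the left is a Laurent polynomial in $Q$. Lemma 1(1) shows that it lies in $\mathbb N[Q^{\pm1}]$. ∎

**Proof of B(1).** Write $\lambda(\tau)$ for the orbit type of $\tau$. By (5) and Lemma 2, the functions $H_\alpha$ and $\mathbb E_{\tau\in A_\alpha}H_{\lambda(\tau)}$ have the same image under $\nabla$ at $q=1/Q$. The matrix of $\nabla$ is polynomial with monomial determinant, so these two functions are equal. As $Q$ takes infinitely many values,
$$H_\alpha\in\Lambda_{n,\ell},\qquad (H_\alpha,\phi)=\mathbb E_{A_\alpha}\phi. \tag{7}$$

Define $\star$ by concatenation on the basis $\{H_\lambda\}$. Equations (6) and (7) give $(f\star g,\phi)=(f\otimes g,\mathrm{Res}\,\phi)$. They then give $H_\alpha\star H_\beta=H_{\alpha\beta}$ for all compositions. Lemma 4 and the criterion show $\mathcal B\star\mathcal B\subset\mathcal B$. Finally, $H_\alpha=b_{(\alpha_1)}\star\cdots\star b_{(\alpha_\ell)}$. ∎

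**Proof of B(4).** The dense orbit belongs to the dominance-minimal partition of length $\ell$, whose parts differ by at most one. Its function $\chi$ is the constant $1$, because $\mathcal X_{n,\ell}$ is smooth. So $(b_\lambda,1)=0$ for every other $\lambda$. But $(H_\alpha,1)=1$ for every $\alpha$ of length $\ell$, and compositions of other lengths do not contribute to $\Lambda_{n,\ell}$. ∎

## 6. Dominance order

**Lemma 6.** If $c\ge d+2$ and $d\geq1$, then $b_{(c,d)}=H_{(c,d)}-H_{(c-1,d+1)}$.

*Proof.* Abbreviate the partition $(n-j,j)$ to $j$. We must show $P_{jk}=1$ for $j\le k$. This is clear when $O_k$ is dense, so assume $k<n/2$. By §3, $\dim O_k-\dim O_j=2(k-j)$.

Let $Y$ consist of the triples $(W,T,L)$ with $L=\langle u\rangle$ a line in $D_{n-k-1}$. It is proper over $\mathcal X_{n,2}$. The vectors $u,Tu,\dots,T^{n-k-1}u$ are independent, since $W$ has no nonzero stable subspace. Choosing these vectors up to a common scalar, then $W$, then the rest of $T$, shows that $Y$ is smooth and irreducible. Its fibre over $O_j$ is $\mathbb P^{k-j}$ for $j\le k$, and is empty otherwise.

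Lemma 1 therefore gives
$$1+Q+\dots+Q^{k-j}=\sum_{i=j}^kM_iP_{ji},\qquad M_k=1,\quad M_i\in\mathbb N[Q^{\pm1}].$$
By Verdier duality, $M_i$ is palindromic about $Q^{k-i}$. By the support condition and the weight bound for $IC_k$, we have $\deg P_{jk}<k-j$ for $j<k$.

We prove $P_{jk}=1$ and $M_j=Q^{k-j}$ by induction on $k$ and descending induction on $j$. For $j<k$, the induction hypotheses reduce the identity to
$$P_{jk}+M_j=1+Q^{k-j}.$$
The degree bound puts $Q^{k-j}$ in $M_j$, and palindromicity puts $1$ in $P_{jk}$. ∎

Directly from the definition of $C_a$, for all $c,d\ge1$ with $c+d=n$,
$$H_{(c,d)}=(-1)^n\sum_{j=0}^dq^js_{(n-j,j)},$$
where the Schur functions are defined by the Jacobi–Trudi determinant. Hence $H_{(c,c+1)}=H_{(c+1,c)}$, and for $c\ge d+2$,
$$b_{(c,d)}=(-1)^{n-1}q^{d+1}s_{(c-1,d+1)},\qquad H_{(d,c)}-H_{(d+1,c-1)}=q^{c-d-1}b_{(c,d)}. \tag{8}$$

Let $\lambda\ge\nu$ have the same length. Every partition between them has that length too. A cover in dominance order either moves a box between adjacent rows, or replaces $(c+1,c,\dots,c,c-1)$ by $(c,\dots,c)$. In the second case, the two changing parts can be made adjacent using $H_{(c,c+1)}=H_{(c+1,c)}$. So Lemma 6, (8) and B(1) give
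$$H_\lambda-H_\nu\in\mathcal B,\qquad H_{\mathrm{rev}(\lambda)}-H_{\mathrm{rev}(\nu)}\in\mathcal B, \tag{9}$$
where rev reverses the order of the parts.

For $\alpha\vDash n$ with $\ell<n$ parts, define
$$R_\alpha=\sum_\beta q^{\eta(\alpha)+\sum_h(\ell-h)\ell(\beta^h)}C_\beta .$$
The sum is over concatenations $\beta=\beta^1\cdots\beta^\ell$ with $\beta^h\vDash\alpha_h-1$.

**Lemma 7.** Fix $n>\ell$. If $\sum k_\alpha H_\alpha\in\mathcal B$ with $k_\alpha\in\mathbb Z[q^{\pm1}]$, then $\sum k_\alpha R_\alpha\in\mathcal B$.

*Proof.* Fix $\ell'\geq1$. Let $Y$ consist of the triples $(W,T,W')$ with $W'\subset D_2$ of codimension $\ell'$ in $W$. It is proper over $\mathcal X_{n,\ell}$.

Restricting $T$ to a map $W'\to W$ gives a morphism $Y\to[\mathcal X_{n-\ell,\ell'}/GL_{n-\ell}]$. This morphism is smooth. Indeed, after a basis of $W$ is chosen, the remaining data are an embedding $W\to\Bbbk^n$ and an extension of $T|_{W'}$ to $W$, subject to an open condition. By (S1), if $\phi$ is a pure function on $\mathcal X_{n-\ell,\ell'}$, then so is
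$$\phi^R(W,T)=\sum_{W'}\phi(W',T|_{W'}).$$

Average over $A_\alpha$ as in Step 3. A coordinate subspace $W'\subset W_\alpha$ contributes only if $v_j\in W'$ implies $v_{j-1}\in W_\alpha$. These subspaces correspond to the concatenations $\beta$ of length $\ell'$. The $B$-orbit of the flag $W'\subset W_\alpha$ has dimension $\eta(\alpha)+\eta(\beta)$.

Block $h$ contains $\alpha_h-1-\ell(\beta^h)$ basis vectors of $W'$. For each of them, the condition $Tv_j\in W_\alpha$ kills $h$ free coefficients. Given these conditions, $T|_{W'}$ is uniformly distributed in the fibre of $A_\beta$ over $W_\beta$. Thus
$$(H_\alpha,\phi^R)=\sum_{\ell(\beta)=\ell'}Q^{\eta(\beta)-\eta(\alpha)+\sum_hh\,\ell(\beta^h)}(H_\beta,\phi)=q^{\binom{\ell'}2-\ell\ell'}(R_\alpha^{(\ell')},\phi),$$
where $R_\alpha^{(\ell')}$ is the component of $R_\alpha$ in $\Lambda_{n-\ell,\ell'}$. Now apply the criterion for each $\ell'$. ∎

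**Proof of B(3).** The second assertion is in (9). For the first, pad $\lambda\vdash m$ with zeros to $m$ parts. By [HMZ, Theorem 5.6], also recorded in [GKQZ, §3],
$$\omega\tilde H_\lambda(1/q)=q^{-\sum_k(k-1)\lambda_k}\sum_{\beta^k\vDash\lambda_k}q^{\sum_k(k-1)\ell(\beta^k)}C_{\beta^m\cdots\beta^1}.$$
The right side equals $q^{-m^2}R_{\mathrm{rev}(\lambda+1^m)}$. Apply Lemma 7 to the second difference in (9) for the partitions $\lambda+1^m\ge\nu+1^m$. ∎

## 7. Monomial symmetric functions

The idea of a positive recursion is due to [QZ]. We give a short variant.

Let $y_1,y_2,\dots$ be indeterminates, and put
$$g(z)=1-\sum_{a\ge1}y_az^a,\qquad \frac1{g(z)}=\sum_{m\geq0} u_mz^m,\qquad G=\prod_ig(x_i).$$
Note that $u_m\in\mathbb N[y]$. The substitution $x_i\mapsto-x_i$ takes $G$ to $\mathbf F=\sum_\mu F_\mu y_\mu$, where $y_\mu=\prod y_{\mu_i}$. It conjugates $-S_a$ to $\hat S_a:=(-1)^{a-1}S_a$.

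**Lemma 8.** The following identities hold.
$$\mathbf F=S_0\mathbf F+\sum_{a\ge1}y_a\hat S_a\mathbf F, \tag{10}$$
$$\sum_\mu\ell(\mu)\,y_\mu S_0F_\mu=\sum_{a>c\ge1}y_a\hat S_{a-c}\frac{\partial\mathbf F}{\partial y_c}, \tag{11}$$
$$\hat S_a\mathbf F=q^{a-1}\sum_{m\ge0}u_mC_{a+m}\mathbf F. \tag{12}$$

*Proof.* We have $S_af=\langle z^0\rangle z^af[X-z]\Omega[X/z]$ and $G[X-z]=G/g(z)$. Hence $S_0G-\sum y_aS_aG=G$, which gives (10).

The formula for $G[X-z]$ also gives $e_m^\perp\mathbf F=u_m\mathbf F$. So (12) follows from $\hat S_a=q^{a-1}\sum_mC_{a+m}e_m^\perp$ [HMZ, Proposition 3.6].

For (11), put $G_c=\partial G/\partial y_c$. Then
$$G_c[X-z]=-\frac G{g(z)}\Big(\sum_i\frac{x_i^c}{g(x_i)}-\frac{z^c}{g(z)}\Big).$$
Also
$$\frac{\sum_{a\ge c\ge1}y_az^{a-c}x^c}{g(z)g(x)}=x\,\frac{1/g(x)-1/g(z)}{x-z}=\sum_{m\ge c\ge1}u_mx^cz^{m-c}.$$
Combining these, and using Newton's identity,
$$\sum_{a\ge c\ge1}y_aS_{a-c}G_c=-G\sum_{m\ge1}u_m\Big(\sum_{c=1}^mp_ch_{m-c}-mh_m\Big)=0.$$
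Separating the terms with $a=c$ gives (11). ∎

**Proof of A(2) and B(2).** Let $\mathcal C$ be the $\mathbb Q_{\ge0}[q]$-span of the $C_\alpha$. We show $F_\mu\in\mathcal C$ by induction on $|\mu|$, starting from $F_\emptyset=1$.

By (12) and the induction hypothesis, $\hat S_aF_\nu\in\mathcal C$ whenever $a\geq1$ and $|\nu|<|\mu|$. Then (11) gives $S_0F_\mu\in\mathcal C$, and (10) gives $F_\mu\in\mathcal C$.

By B(1), the coordinates of $F_\mu$, $S_0F_\mu$ and $\hat S_aF_\mu$ in the basis $\{b_\lambda\}$ therefore lie in $\mathbb Q_{\ge0}[q^{\pm1}]$. They also lie in $\mathbb Z[q^{\pm1}]$, because $\{b_\lambda\}$ is a basis over that ring. ∎

**Proof of Theorem C.** Put $M=(1-q)(1-t)$, and let $\bar\Delta=\nabla^{-1}\Delta_{e_{n-1}}$ in degree $n$. Its eigenvalues are those of $\Delta_{e_1}$ with $q,t$ inverted. By [GHT],
$$(1-M\Delta_{e_1})f=\langle z^0\rangle f[X+Mz]\,\Omega[-X/z],$$
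$$\Big(1-\frac M{qt}\bar\Delta\Big)f=\langle z^0\rangle f[X-Mz]\,\Omega[X/(qtz)].$$
Write $Y_q=\sum[a]_qy_az^a$, and define $Y_t$ similarly. Expanding shows
$$\theta(z):=\frac{g(qz)g(tz)-g(z)g(qtz)}{M\,g(z)}=\sum_a[a]_q[a]_ty_az^a+\frac{Y_qY_t}{g(z)}.$$
This series has no constant term, and its coefficients lie in $\mathbb N[q,t,y]$.

Since $G[X\pm Mz]=G\cdot\big(g(z)g(qtz)/(g(qz)g(tz))\big)^{\pm1}$, we obtain
$$\bar\Delta\mathbf F=\sum_{a\ge1}(qt)^{1-a}\big(\langle z^a\rangle\theta\big)\,\hat S_a\mathbf F,\qquad\Delta_{e_1}\mathbf F=\sum_{a\ge1}\Big(\langle z^a\rangle\frac{\theta(z)}{g(tz)}\Big)\,\mathbb B_a\mathbf F.$$
Here $\mathbb B_a$ is the conjugate, under $x_i\mapsto-x_i$, of the operator $f\mapsto\langle z^0\rangle z^af[X+(1-q)z]\Omega[-X/z]$.

By [HMZ], $\mathbb B_aC_c=qC_c\mathbb B_a$ for $a,c\ge1$, and $\mathbb B_a1=e_a=\sum_{\alpha\vDash a}C_\alpha$. So $\mathbb B_a$ preserves $\mathcal C$. It also preserves integrality, so $\mathbb B_aF_\nu\in\mathcal B$. Thus $\bar\Delta F_\mu$ and $\Delta_{e_1}F_\mu$ are $\mathbb N[t^{\pm1}]$-combinations of elements of $\mathcal B$. Applying $\nabla^r$ and A(1) completes the proof. ∎
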